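# A Short Correctness Proof for the Transformation of SQCLP into CLP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Logic programming has been extended in many ways to handle uncertain knowledge, and such extensions are often implemented by compilation into a classical language. Caballero, Rodríguez-Artalejo and Romero-Díaz compiled SQCLP (*proximity-based qualified constraint logic programming*) into CLP. They proved that the compilation preserves derivability, goal solutions and the correctness of goal solving. We give a much shorter, self-contained proof in the same generality. Terms are taken modulo the equations entailed by the constraint set, and qualification arguments are evaluated at one solution of that set. A program and its translation then have the same inference rules, so soundness and completeness are obtained together.

## 1 Introduction

Uncertainty has entered LP (*logic programming*) mainly through degrees attached to clauses and through flexible matching of symbols. The scheme SQCLP of Rodríguez-Artalejo and Romero-Díaz (2010a) adds both features to CLP (*constraint logic programming*; Jaffar and Lassez 1987). Caballero, Rodríguez-Artalejo and Romero-Díaz (2014), cited below as CRR, implement it by two transformations. The first, $\mathrm{elim}_{\mathcal S}$, removes the proximity relation, and the second, $\mathrm{elim}_{\mathcal D}$, removes the degrees. Their main result is that both preserve the semantics of programs and goals, so that a correct CLP solver yields a correct SQCLP solver. This result is our subject.

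Clause annotations go back to van Emden (1986) and were generalized by Kifer and Subrahmanian (1992). Handling degrees by constraints, as $\mathrm{elim}_{\mathcal D}$ does, has precedents in Guadarrama et al. (2004) and Rodríguez-Artalejo and Romero-Díaz (2008).

Flexible matching was studied for similarity relations by Sessa (2001, 2002), and Caballero et al. (2008) gave a forerunner of $\mathrm{elim}_{\mathcal S}$ for that case. A more recent compilation of a proximity-based language into Prolog is described by Julián-Iranzo and Sáenz-Pérez (2023).

For the SQCLP transformations, the only proof we know is that of CRR and its preliminary version. It converts proof trees in each direction separately, for equations, for $\mathrm{elim}_{\mathcal S}$ and for $\mathrm{elim}_{\mathcal D}$. This takes six inductions, each with a case analysis that rebuilds inference steps and checks their premises. It also imports results on proximity and entailment from Rodríguez-Artalejo and Romero-Díaz (2010b).

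We replace these conversions by two observations about the constraint set $\Pi$ under which a derivation takes place.

a) Modulo the equations entailed by $\Pi$, the premises that match an atom with a clause head disappear from the target logics. The clauses produced by $\mathrm{elim}_{\mathcal S}$ then spell out the SQCLP inference rule.

b) A solution of $\Pi$ retracts terms onto ground terms, and it can be applied to the degrees in a derivation without touching the data. With ground degrees, the clauses produced by $\mathrm{elim}_{\mathcal D}$ spell out the inference rule of their source.

Each program equivalence thus reduces to one comparison of rules. The remaining inductions only relabel a tree node by node. Our Theorems 4.1–4.5 give the theorems with the same numbers in CRR, for arbitrary programs, non-ground atoms, arbitrary $\Pi$ and non-transitive proximity. No result of CRR or its companion papers is used. Subsection 4.2 records one omission in their printed transformation rule and one case that their soundness argument passes over.

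The transformations and the statements are due to CRR, and our tools are classical. They are rule sets as inductive definitions (Aczel 1977), logic programs over a quotient of the term algebra (Jaffar et al. 1984), level cuts of fuzzy relations (Zadeh 1971; Sessa 2001), unfolding (Tamaki and Sato 1984), and preservation of Horn derivations by homomorphisms. Our contribution is to combine them into a short proof.

Only basic notions of LP and CLP are presupposed. Section 2 recalls the three schemes involved, Section 3 proves three lemmas on derivations, Section 4 proves the theorems, and Section 5 concludes.

## 2 The Schemes SQCLP, QCLP & CLP and their Semantics

The definitions in this section are those of CRR, in lighter notation.

### 2.1 Constraints, Qualification and Proximity

Terms are built from variables, basic values and data constructors. We regard basic values as nullary symbols, and $f,g$ range over both kinds of symbol. A *constraint domain* $\mathcal C$ interprets primitive predicates over the ground terms, and interprets $==$ as identity. An atom is either a *defined atom* $p(\bar t)$ or an *atomic constraint*, that is, a primitive atom or an equation.

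A *valuation* maps every variable to a ground term. Throughout, $\Pi$ is a finite set of constraints whose set $\mathrm{Sol}(\Pi)$ of satisfying valuations is nonempty. We write $\Pi\models\kappa$ if every valuation in $\mathrm{Sol}(\Pi)$ satisfies $\kappa$.

A *qualification domain* $\mathcal D$ is a lattice $(D,\le)$ with extremes $\bot,\top$ and an operation $\circ$. This operation is associative, commutative and monotonic, has unit $\top$ and zero $\bot$, and distributes over the meet $\sqcap$. We call the elements of $D\setminus\{\bot\}$ *degrees*.

A *proximity relation* $\mathcal S$ is a symmetric $D$-valued function on pairs of symbols with $\mathcal S(x,x)=\top$. Two different symbols have proximity $\bot$ unless they are both basic values, both constructors of one arity, or both defined predicates of one arity. For terms, put $\mathcal S(t,t)=\top$ and

$$\mathcal S\big(f(t_1,\dots,t_n),\,g(s_1,\dots,s_n)\big)=\mathcal S(f,g)\sqcap\mathcal S(t_1,s_1)\sqcap\dots\sqcap\mathcal S(t_n,s_n),$$

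with value $\bot$ in all other cases. Given $\Pi$ and a degree $d$, define

$$t\equiv s\iff \Pi\models t==s,$$

$$t\approx_d s\iff d\le\mathcal S(\hat t,\hat s)\ \text{ for some }\hat t\equiv t\text{ and }\hat s\equiv s.$$

### 2.2 Programs and their Logics

A program $\mathcal P$ is a set of clauses

$$C:\quad p(t_1,\dots,t_n)\xleftarrow{\alpha}B_1\sharp w_1,\dots,B_m\sharp w_m .$$

Here $\alpha$ is a degree, the $B_j$ are atoms, and each threshold $w_j$ is a degree or the symbol $?$. By convention, $?\le e$ always holds. The clause is *plain* if $\alpha=\top$ and all thresholds are $?$, and these annotations are then omitted.

The logic SQCHL derives statements $A\sharp d\Leftarrow\Pi$, where $d$ is a degree. Since $\Pi$ is constant within a derivation, we usually omit it. The axioms are $(t==s)\sharp d$ for $t\approx_d s$, and $\kappa\sharp d$ for primitive $\kappa$ with $\Pi\models\kappa$. Each clause $C$ and substitution $\theta$ give the rule

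$$\frac{\big((s_i==t_i\theta)\sharp d_i\big)_{i\le n}\qquad (B_j\theta\sharp e_j)_{j\le m}}{q(s_1,\dots,s_n)\sharp d}$$

subject to $d\le\mathcal S(p,q)\sqcap d_1\sqcap\dots\sqcap d_n$ and

$$w_j\le e_j\ \text{ for all } j,\qquad d\le\alpha\circ(e_1\sqcap\dots\sqcap e_m).\tag{$*$}$$

The empty meet is $\top$.

The scheme QCLP and its logic QCHL are the special case in which different symbols always have proximity $\bot$. The scheme CLP and its logic CHL are the further special case $D=\{\bot,\top\}$, written without annotations. We denote derivability in the three logics by $\vdash_S$, $\vdash_Q$ and $\vdash_C$.

### 2.3 Goals and Goal Solving Systems

A goal has the form $G:(A_j\sharp W_j,\ W_j\ge\beta_j)_{j\le m}$. The $\beta_j$ are thresholds, and the $W_j$ are distinct variables outside the set $\mathrm{var}(G)$ of variables of the atoms.

**Definition 2.1 (Solutions and correctness).**

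1. An *answer* is a triple $\langle\sigma,\mu,\Pi\rangle$, where $\sigma$ is a substitution, $\mu$ maps the $W_j$ to degrees, and $\Pi$ consists of atomic constraints.
2. It is a *solution* if, for all $j$, $\beta_j\le W_j\mu$ and $A_j\sigma\sharp W_j\mu\Leftarrow\Pi$ is derivable from $\mathcal P$. The solutions form the set $\mathrm{Sol}_{\mathcal P}(G)$. A solution is *ground* if $\sigma$ is a valuation and $\Pi=\emptyset$.
3. An answer $\langle\sigma,\mu,\Pi\rangle$ *subsumes* a ground solution $\langle\eta,\rho,\emptyset\rangle$ if $W_j\rho\le W_j\mu$ for all $j$, and $\eta=\sigma\nu$ on $\mathrm{var}(G)$ for some $\nu\in\mathrm{Sol}(\Pi)$.
4. A *goal solving system* assigns a set of *computed answers* to each program and goal. It is *correct* if it is *sound* (computed answers are solutions) and *weakly complete* (each ground solution is subsumed by a computed answer).

In CLP, goals are lists of atoms, and everything concerning $\mu$ and $\rho$ is dropped. ∎

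## 3 Derivations modulo a Constraint Set

Fix $\Pi$. The relation $\equiv$ is a congruence on terms, and we extend it to atoms argument by argument.

**Lemma 3.1 (Rules modulo $\Pi$).** *Identifying equivalent atoms does not change derivability in any of the three logics. After this identification, the rule for a clause $C$ is, respectively,*

$$\frac{(B_j\theta\sharp e_j)_{j\le m}}{q(\bar s)\sharp d}\quad\text{if }(*),\ \ d\le\mathcal S(p,q)\ \text{ and }\ s_i\approx_d t_i\theta\text{ for all }i,\tag{S}$$

$$\frac{(B_j\theta\sharp e_j)_{j\le m}}{p(\bar t\theta)\sharp d}\quad\text{if }(*),\tag{Q}$$

$$\frac{(B_j\theta)_{j\le m}}{p(\bar t\theta)}.\tag{C}$$

*The axioms of QCHL and CHL are the atomic constraints entailed by $\Pi$, at any degree.*

*Proof.* The premises $s_i==t_i\theta$ can only be axioms, and $\approx_{d_i}$ is contained in $\approx_d$ when $d\le d_i$. So we may take $d_i=d$ and turn these premises into side conditions, which gives (S).

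In (S) and in the axioms, the arguments of the conclusion matter only up to $\equiv$. Hence equivalent atoms are derivable at the same degrees, and a derivation on classes lifts step by step to a derivation on atoms.

In QCHL and CHL, $\approx_d$ is $\equiv$, and $d\le\mathcal S(p,q)$ means $q=p$. The conclusion of (S) is then the class of $p(\bar t\theta)$. ∎

From now on, derivations use these rules and terms in them stand for their classes. For $\nu\in\mathrm{Sol}(\Pi)$, the map $t\mapsto t\nu$ is well defined on classes and fixes ground terms. In particular, different ground terms remain different.

**Lemma 3.2 (Lowering).** *In QCHL:*

1. *The degree at the root of a derivation can be replaced by any lower degree.*
2. *Nothing is lost by using plain clauses only with $e_1=\dots=e_m=d$.*

*Proof.* Condition $(*)$ only bounds $d$ from above, and axioms hold at every degree. This proves (1). For a plain clause, $(*)$ says that $d\le e_j$ for all $j$. Lower these premises to $d$ by (1), working from the root to the leaves. ∎

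The last lemma lets us evaluate part of a derivation. A *marking* of a CLP program selects some argument positions of each defined predicate, and all or none of the arguments of each atomic constraint in a clause body. We require that no variable occur in both a marked and an unmarked argument of the same clause. Marking everything is always allowed.

**Lemma 3.3 (Evaluation).** *Let $\nu\in\mathrm{Sol}(\Pi)$. Applying $\nu$ to all marked arguments in a CHL derivation yields a CHL derivation.*

*Proof.* A step with clause instance $C\theta$ becomes the step with instance $C\theta'$, where $\theta'$ is $\theta\nu$ on the variables of marked arguments and $\theta$ on the others. A marked axiom $\kappa$ becomes $\kappa\nu$. This is ground and true because $\Pi\models\kappa$, so it is again an axiom. ∎

**Example 3.1.** Over the reals, let $\Pi=\{0.6\le Z,\ Z\le0.7\}$ and take the clauses $r(X)\leftarrow X\le0.65$ and $r(X)\leftarrow X\ge0.65$. Then $r(Z\nu)$ is derivable for every $\nu\in\mathrm{Sol}(\Pi)$, but $r(Z)$ is not. So derivability is not determined by ground instances. For this reason Subsection 4.2 evaluates the degrees and leaves the data alone. ∎

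## 4 Correctness of the Program Transformations

The two program theorems are proved in the same way. Once we know exactly when an auxiliary premise is derivable, we treat it as a side condition. We then find that the source and the target have the same axioms and rules, and therefore the same derivable statements.

### 4.1 From SQCLP to QCLP

A defined predicate is *affected* by $\mathcal P$ if it has proximity other than $\bot$ to some predicate occurring in $\mathcal P$. An atom is *relevant* if it is a constraint or its predicate is affected. Let $\sim$, $\mathrm{pay}_\lambda$ and $p_C$ (one for each clause $C$) be distinct unaffected predicates. Let $A_\sim$ be $t\sim s$ if $A$ is $t==s$, and $A$ otherwise.

**Definition 4.1.** The program $\mathrm{elim}_{\mathcal S}(\mathcal P)$ consists of the clauses

$$\begin{array}{lll}
\text{(E1)}& X\sim Y\leftarrow X==Y,\\
\text{(E2)}& f(\bar X)\sim g(\bar Y)\leftarrow \mathrm{pay}_\lambda,\ (X_i\sim Y_i)_i &\text{for }\mathcal S(f,g)=\lambda\ne\bot,\\
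\text{(E3)}& \mathrm{pay}_\lambda\xleftarrow{\lambda} &\text{for each value }\lambda\neq\bot\text{ of }\mathcal S,
\end{array}$$

and, for each clause $C\in\mathcal P$ written as in Subsection 2.2,

$$\begin{array}{lll}
\text{(P1)}& p_C(\bar t)\xleftarrow{\alpha}\big((B_j)_\sim\sharp w_j\big)_{j\le m},\\
\text{(P2)}& q(\bar X)\leftarrow\mathrm{pay}_\lambda,\ (X_i\sim t_i)_{i\le n},\ p_C(\bar t)&\text{for }\mathcal S(p,q)=\lambda\ne\bot.
\end{array}$$

The variables $X_i,Y_i$ are distinct and fresh. The goal $\mathrm{elim}_{\mathcal S}(G)$ is obtained by replacing each $A_j$ with $(A_j)_\sim$. ∎

The head predicates of (P2) are affected and those of the other clauses are not. In particular, $\mathrm{pay}_\lambda$ has only the clause (E3), so $\mathrm{pay}_\lambda\sharp d$ is derivable exactly when $d\le\lambda$.

**Lemma 4.1.** $\mathrm{elim}_{\mathcal S}(\mathcal P)\vdash_Q(t\sim s)\sharp d$ *if and only if* $t\approx_d s$.

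*Proof.* Fix $d$. By Lemma 3.2(2), the pairs of classes on the left are those generated by the rules

$$\frac{}{t\sim t}\qquad\qquad\frac{(t_i\sim s_i)_i}{f(\bar t)\sim g(\bar s)}\quad\text{if }d\le\mathcal S(f,g).$$

Read on terms, these rules are the recursive definition of $d\le\mathcal S(t,s)$. A derivation on terms projects to one on classes. A derivation on classes lifts to one on terms, by applying $f$ and $g$ to the representatives already chosen for the premises. So the relation generated on classes is the image of $\{(t,s):d\le\mathcal S(t,s)\}$, which is $\approx_d$ by definition. ∎

**Theorem 4.1.** *For every relevant atom $A$, every degree $d$ and every $\Pi$,*

$$\mathcal P\vdash_S A\sharp d\Leftarrow\Pi\quad\iff\quad\mathrm{elim}_{\mathcal S}(\mathcal P)\vdash_Q A_\sim\sharp d\Leftarrow\Pi .$$

*Proof.* The two sides agree on primitive atoms by definition and on equations by Lemma 4.1. We take these statements as the axioms on both sides.

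On the right, a relevant defined atom $q(\bar s)\sharp d$ can only be inferred by (P2). By Lemma 3.2(2), we may give all premises of that step the degree $d$. The last premise can only be inferred by (P1), so it is $p_C(\bar t\theta)\sharp d$, where $\theta$ is the substitution used in that inference. The other premises are then $\mathrm{pay}_{\mathcal S(p,q)}\sharp d$ and $(s_i\sim t_i\theta)\sharp d$, and we know when these are derivable.

Since $\bar X$ is fresh, $\bar s$ and $\theta$ can be chosen independently. Merging the two steps therefore gives exactly the rule

$$\frac{\big((B_j\theta)_\sim\sharp e_j\big)_{j\le m}}{q(\bar s)\sharp d}\quad\text{if }(*),\ \ d\le\mathcal S(p,q)\ \text{ and }\ s_i\approx_d t_i\theta\text{ for all }i.$$

This is (S) with $A_\sim$ written for $A$, and every atom in an instance of (S) is relevant. ∎

**Theorem 4.2.** *If the atoms of $G$ are relevant, then* $\mathrm{Sol}_{\mathcal P}(G)=\mathrm{Sol}_{\mathrm{elim}_{\mathcal S}(\mathcal P)}(\mathrm{elim}_{\mathcal S}(G))$.

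*Proof.* Apply Theorem 4.1 to each $A_j\sigma$. ∎

### 4.2 From QCLP to CLP

From here on we assume, as CRR do, that $\mathcal D$ is *existentially expressible* in $\mathcal C$. This means two things. First, degrees are coded injectively by ground terms, and we identify each degree with its code. Second, there are existentially quantified conjunctions of atomic constraints $\mathsf{qVal}(X)$ and $\mathsf{qBound}(X,Y,Z)$ such that:

- for a ground term $t$, $\mathsf{qVal}(t)$ is true iff $t$ is a degree;
- for degrees $x,y,z$, $\mathsf{qBound}(x,y,z)$ is true iff $x\le y\circ z$.

Let $E_{\mathcal D}$ consist of two clauses with fresh head predicates. Their heads are $\mathit{qVal}(X)$ and $\mathit{qBound}(X,Y,Z)$, and their bodies are these conjunctions without the quantifiers. We call the atoms of these two predicates *guards*. We write $\ulcorner w\le V\urcorner$ for the guard $\mathit{qBound}(w,\top,V)$, which is omitted when $w$ is $?$.

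Give every other defined predicate $p$ its own new predicate $p'$ with one more argument. Put $A[v]=p'(\bar t,v)$ if $A$ is $p(\bar t)$, and $A[v]=A$ if $A$ is a constraint.

**Definition 4.2.** For the $j$-th atom of a clause body or goal, let $V_j$ be a fresh variable if the atom is defined, and $\top$ otherwise. The program $\mathrm{elim}_{\mathcal D}(\mathcal P)$ consists of $E_{\mathcal D}$ and, for each $C\in\mathcal P$, the clause

$$p'(\bar t,W)\leftarrow \mathit{qVal}(W),\ \big(\mathit{qVal}(V_j),\ \ulcorner w_j\le V_j\urcorner,\ \mathit{qBound}(W,\alpha,V_j),\ B_j[V_j]\big)_{j\le m},$$

where $W$ is fresh. If $m=0$, the body is $\mathit{qVal}(W),\ \mathit{qBound}(W,\top,\alpha)$. The goal $\mathrm{elim}_{\mathcal D}(G)$ is

$$\big(\mathit{qVal}(W_j),\ \ulcorner\beta_j\le W_j\urcorner,\ \mathit{qVal}(V_j),\ \mathit{qBound}(W_j,\top,V_j),\ A_j[V_j]\big)_{j\le m}.\qquad∎$$

The bound for $m=0$ is missing from rule TPC in Figure 5 of CRR. It is plainly intended, since it appears in their Example 4.4, and it is necessary: without it every fact would hold at degree $\top$.

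We mark the last argument of each $p'$, all arguments of guards, and all constraints in $E_{\mathcal D}$. This is a marking, because the only variables in marked arguments of a transformed clause are the fresh ones, $W$ and the $V_j$.

**Lemma 4.2.** *A ground guard is derivable from $\mathrm{elim}_{\mathcal D}(\mathcal P)$ if and only if the corresponding constraint is true.*

*Proof.* By Lemma 3.3, the guard is derivable iff it has a ground derivation. Such a derivation is a ground instance of its clause in $E_{\mathcal D}$ with a true body, that is, a choice of witnesses for the existential quantifiers. ∎

**Theorem 4.3.** *For every atom $A$ that is not a guard, every degree $d$ and every $\Pi$, the following are equivalent:*

1. $\mathcal P\vdash_Q A\sharp d\Leftarrow\Pi$.
2. $\mathrm{elim}_{\mathcal D}(\mathcal P)\vdash_C A[d]\Leftarrow\Pi$.
3. $\mathrm{elim}_{\mathcal D}(\mathcal P)\vdash_C A[e]\Leftarrow\Pi$ *for some degree* $e\ge d$.

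CRR state the equivalence of (1) and (3), describing $e$ as a solution of $\mathsf{qVal}(W)\wedge\mathsf{qBound}(d,\top,W)$.

*Proof.* By Lemma 3.2(1), it suffices to prove (1)$\iff$(2) for all $d$. If $A$ is a constraint, both say that $\Pi\models A$.

Let $A$ be defined. Evaluation by Lemma 3.3 leaves $A[d]$ unchanged. So in (2) we need only consider steps in which $W$ and the $V_j$ take ground values. For any such step, call these values $d$ and $e_j$.

By Lemma 4.2, the guards of the step are derivable iff these values are degrees with $w_j\le e_j$ and $d\le\alpha\circ e_j$ for all $j$ (or $d\le\alpha$, if $m=0$). Since $\circ$ distributes over $\sqcap$, this is $(*)$. As $W$ and the variables $V_j$ are fresh, the available steps are exactly

$$\frac{\big(B_j\theta[e_j]\big)_{j\le m}}{p(\bar t\theta)[d]}\quad\text{if }(*),\text{ and }e_j=\top\text{ whenever }B_j\text{ is a constraint.}$$

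Apart from the last condition, this is (Q) with $A[d]$ written for $A\sharp d$. That condition can be imposed on (Q) without loss, because an entailed constraint holds at degree $\top$ and raising $e_j$ preserves $(*)$. ∎

**Example 4.1.** Non-ground degree arguments do occur. Take $D=[0,1]$ with multiplication, expressed over the reals in the obvious way, and the clauses $a\leftarrow b$ and $b\xleftarrow{0.8}$. With $\Pi$ as in Example 3.1, the atom $a'(0.5)$ has a derivation through $b'(Z)$, although $Z$ is equivalent to no degree. The soundness argument for Theorem 4.3 in CRR applies a lemma about ground terms at this point. Here evaluation simply replaces $b'(Z)$ by, say, $b'(0.6)$. ∎

For goals, say that a substitution $\theta$ *encodes* $(\sigma,\mu)$ if it agrees with $\sigma$ on $\mathrm{var}(G)$, agrees with $\mu$ on the $W_j$, and maps each $V_j$ to a degree.

**Theorem 4.4.** *Let $G$ contain no guards. An answer $\langle\sigma,\mu,\Pi\rangle$ is a solution of $G$ for $\mathcal P$ if and only if, for some $\theta$ encoding $(\sigma,\mu)$, the pair $\langle\theta,\Pi\rangle$ is a solution of $\mathrm{elim}_{\mathcal D}(G)$ for $\mathrm{elim}_{\mathcal D}(\mathcal P)$.*

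*Proof.* Choosing $\theta$ amounts to choosing the degrees $e_j=V_j\theta$ independently, with $e_j=\top$ when $A_j$ is a constraint. By Lemma 4.2, $\langle\theta,\Pi\rangle$ solves the $j$-th block of the transformed goal iff $\beta_j\le W_j\mu\le e_j$ and $A_j\sigma[e_j]$ is derivable. By Theorem 4.3, such an $e_j$ exists iff $\beta_j\le W_j\mu$ and $\mathcal P\vdash_Q A_j\sigma\sharp W_j\mu$. (For a constraint, $A_j\sigma[e]$ does not depend on $e$.) ∎

### 4.3 Goal Solving through CLP

Let $\mathcal P$ be an SQCLP program and $G$ a goal whose atoms are relevant. Put $\mathcal P''=\mathrm{elim}_{\mathcal D}(\mathrm{elim}_{\mathcal S}(\mathcal P))$ and $G''=\mathrm{elim}_{\mathcal D}(\mathrm{elim}_{\mathcal S}(G))$.

**Definition 4.3.** A goal solving system $\mathcal{CA}''$ for CLP induces a system $\mathcal{CA}$ for SQCLP as follows. Take any answer $\langle\sigma',\Pi\rangle$ computed by $\mathcal{CA}''$ for $\mathcal P''$ and $G''$, and any $\nu\in\mathrm{Sol}(\Pi)$. Let $\sigma$ and $\mu$ be the restrictions of $\sigma'\nu$ to $\mathrm{var}(G)$ and to the $W_j$. The computed answers of $\mathcal{CA}$ are the triples $\langle\sigma,\mu,\Pi\rangle$ obtained in this way. ∎

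**Theorem 4.5.** *If $\mathcal{CA}''$ is correct, then so is $\mathcal{CA}$.*

*Proof.* *Soundness.* In the notation of Definition 4.3, $\langle\sigma',\Pi\rangle$ solves $G''$. By Lemma 3.3 with everything marked, so does $\langle\sigma'\nu,\Pi\rangle$. As $\sigma'\nu$ is ground, Lemma 4.2 applies to the $\mathit{qVal}$ guards of $G''$ and shows that $\sigma'\nu$ maps all $W_j$ and $V_j$ to degrees. Thus $\langle\sigma,\mu,\Pi\rangle$ is an answer and $\sigma'\nu$ encodes $(\sigma,\mu)$. By Theorems 4.4 and 4.2, this answer solves $G$.

*Weak completeness.* Let $\langle\eta,\rho,\emptyset\rangle$ be a ground solution of $G$. By Theorems 4.2 and 4.4, $G''$ has a solution $\langle\eta',\emptyset\rangle$ in which $\eta'$ encodes $(\eta,\rho)$. Since $\eta'$ is ground on $\mathrm{var}(G'')$, we may take it to be a valuation.

Hence $\mathcal{CA}''$ computes some $\langle\sigma',\Pi\rangle$ such that $\sigma'\nu=\eta'$ on $\mathrm{var}(G'')$ for some $\nu\in\mathrm{Sol}(\Pi)$. The answer that $\mathcal{CA}$ builds from $\sigma'$ and $\nu$ has $\mu=\rho$ and $\sigma\nu=\sigma=\eta$ on $\mathrm{var}(G)$. It therefore subsumes $\langle\eta,\rho,\emptyset\rangle$. ∎

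## 5 Conclusions

We have reproved the correctness of the transformation of SQCLP into CLP for programs, goals and goal solving systems. Modulo the constraint set, $\mathrm{elim}_{\mathcal S}$ splits each inference step in two, and $\mathrm{elim}_{\mathcal D}$ writes its side condition as guards. The quotient removes the equational bookkeeping. A single evaluation lemma interprets the guards, makes the degrees ground, and instantiates computed answers.

The argument concerns the declarative semantics and abstract goal solving. It does not address the conjecture in Section 5 of CRR that their practical Prolog implementation of unification is weakly complete in the flexible sense. Whether the description of $\approx_d$ in Lemma 4.1 helps with that conjecture is a question for future work.

## References

Aczel, P. 1977. An introduction to inductive definitions. In *Handbook of Mathematical Logic*, J. Barwise, Ed. North-Holland, 739–782.

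Caballero, R., Rodríguez-Artalejo, M., and Romero-Díaz, C. A. 2008. Similarity-based reasoning in qualified logic programming. In *Proc. PPDP'08*. ACM, 185–194.

Caballero, R., Rodríguez-Artalejo, M., and Romero-Díaz, C. A. 2014. A transformation-based implementation for CLP with qualification and proximity. *Theory and Practice of Logic Programming 14*, 1, 1–63. Numbering follows arXiv:1201.5418. Preliminary version: arXiv:1009.1976.

Guadarrama, S., Muñoz, S., and Vaucheret, C. 2004. Fuzzy Prolog: a new approach using soft constraints propagation. *Fuzzy Sets and Systems 144*, 1, 127–150.

Jaffar, J. and Lassez, J.-L. 1987. Constraint logic programming. In *Proc. POPL'87*. ACM, 111–119.

Jaffar, J., Lassez, J.-L., and Maher, M. J. 1984. A theory of complete logic programs with equality. *Journal of Logic Programming 1*, 3, 211–223.

Julián-Iranzo, P. and Sáenz-Pérez, F. 2023. Bousi∼Prolog: design and implementation of a proximity-based fuzzy logic programming language. *Expert Systems with Applications 213*, 118858.

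Kifer, M. and Subrahmanian, V. S. 1992. Theory of generalized annotated logic programming and its applications. *Journal of Logic Programming 12*, 335–367.

Rodríguez-Artalejo, M. and Romero-Díaz, C. A. 2008. Quantitative logic programming revisited. In *Proc. FLOPS'08*. LNCS 4989. Springer, 272–288.

Rodríguez-Artalejo, M. and Romero-Díaz, C. A. 2010a. A declarative semantics for CLP with qualification and proximity. *Theory and Practice of Logic Programming 10*, 4–6, 627–642. arXiv:1007.3629.

Rodríguez-Artalejo, M. and Romero-Díaz, C. A. 2010b. Fixpoint & proof-theoretic semantics for CLP with qualification and proximity. Tech. Rep. SIC-1-10, Universidad Complutense de Madrid. arXiv:1009.1977.

Sessa, M. I. 2001. Translations and similarity-based logic programming. *Soft Computing 5*, 2, 160–170.

Sessa, M. I. 2002. Approximate reasoning by similarity-based SLD resolution. *Theoretical Computer Science 275*, 389–426.

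Tamaki, H. and Sato, T. 1984. Unfold/fold transformation of logic programs. In *Proc. Second International Logic Programming Conference*. Uppsala University, 127–138.

van Emden, M. H. 1986. Quantitative deduction and its fixpoint theory. *Journal of Logic Programming 3*, 1, 37–53.

Zadeh, L. A. 1971. Similarity relations and fuzzy orderings. *Information Sciences 3*, 2, 177–200.
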